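\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Sharp Sub-Gaussian Constants for Fr\'echet Mean Estimation\\ in Non-Positive Curvature Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a space of non-positive curvature, the Fr\'echet mean can be estimated with exponential concentration under a second moment condition. The known radii of concentration exceed the Gaussian radius by a large constant or by a factor that grows with the dimension. We construct an estimator whose radius consists of a global term $\sigma/\sqrt n$ and a directional term $\sqrt{2\lambda\log(1/\Delta)/n}$, with a coefficient arbitrarily close to one on the larger of the two. Here $\sigma^2$ and $\lambda$ extend the trace and the operator norm of the covariance. The estimator knows neither quantity, and the bound holds for every distribution with a finite second moment, without an entropy condition or a lower curvature bound. It follows that, for $1\ll\log(1/\Delta)\ll n$, the best constant in the radius $C\sigma\sqrt{\log(1/\Delta)/n}$ of Yun and Park is $\sqrt2$ in every non-positive curvature space with more than one point.
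\end{abstract}

\section{Introduction}

Let $P$ be a Borel probability measure with a finite second moment on a Polish space $(\cM,d)$. Its \emph{Fr\'echet mean} and its variance are given by
\[
x_P\in\argmin_{x\in\cM}F(x),\qquad F(x)=\int d(x,y)^2\,\mathrm dP(y),\qquad \sigma_P^2=F(x_P).
\]
We study the estimation of $x_P$ from i.i.d.\ observations $X_1,\dots,X_n$ when $\cM$ is a global \emph{non-positive curvature} (NPC) space. This class contains Hilbert spaces, hyperbolic spaces, manifolds of positive definite matrices and the Wasserstein space over $\R$. It also contains metric trees and spaces of phylogenetic trees, in which geodesics branch and the curvature has no lower bound.

Fix a tail probability $\Delta$ and put $t=\log(1/\Delta)$. For Gaussian data in $\R^D$ with covariance $\Sigma$, the error of the sample mean is at most
\begin{equation}\label{gauss}
\sqrt{\frac{\tr\Sigma}{n}}+\sqrt{\frac{2\|\Sigma\|\,t}{n}}
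\end{equation}
with probability at least $1-\Delta$. Lugosi and Mendelson \cite{LM} attained a constant multiple of \eqref{gauss} under a second moment condition. The constants have been studied separately. On the line, Catoni \cite{Catoni} attained the constant $\sqrt2$ for known variance, and Lee and Valiant \cite{LV1} did so for unknown variance. In \cite{LV2} the coefficient one was attained on the first term when $\tr\Sigma/\|\Sigma\|\gg t^2$. When the second term dominates, combining one-dimensional estimators loses Jung's factor $\sqrt{2D/(D+1)}$. Gupta, Hopkins and Price \cite{GHP} showed that this loss can be reduced, and it is reported in \cite{scale} that it can be removed in the limit for each fixed $D$.

For NPC spaces, Yun and Park \cite{YP} introduced the geometric-median-of-means. Under an entropy condition with constants $(A,D)$, where $D$ plays the role of a dimension, they obtained the radius $C\sigma_P\sqrt{t/n}$ with $C>2000\sqrt{AD}$. Their rates in infinite dimension are slower than $n^{-1/2}$. Kim, Park and Bhattacharya \cite{KPB} obtained $11\sigma_P\sqrt{\log(1.4/\Delta)/n}$ in all NPC spaces. Bartl, Lugosi, Oliveira and Rico \cite{BLOR} proved a two-term bound of the form \eqref{gauss}, with large constants, when the curvature is bounded from below. The empirical Fr\'echet mean satisfies dimension-free bounds in expectation, and also with high probability for light-tailed data \cite{Escande,BS,BBS}. We know of no earlier result that identifies the optimal constants for heavy-tailed data in general NPC spaces.

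In this paper we show that, for every $\eps>0$ and $n\ge C_\eps t$, one estimator satisfies
\begin{equation}\label{intro}
d(\hat x,x_P)\le(1+\eps)\max\Big\{\frac{\sigma_P}{\sqrt n},\sqrt{\frac{2\lambda t}{n}}\Big\}
+C_\eps\min\Big\{\frac{\sigma_P}{\sqrt n},\sqrt{\frac{2\lambda t}{n}}\Big\}
\end{equation}
with probability at least $1-\Delta$, for all $P$ with a finite second moment (Theorem~\ref{main}). The \emph{directional variance} $\lambda\le\sigma_P^2$ equals $\|\Sigma\|$ in a Hilbert space. The Gaussian radius is thus attained up to a factor $1+o(1)$ whenever $t/n\to0$ and $\sigma_P^2/(\lambda t)$ tends to zero or to infinity. Neither leading constant can be lowered (Theorem~\ref{lower}). When the two terms are of the same order, we obtain the right order but not the sharp constant.

Like the median-of-means, our estimator starts from a partition of the sample into blocks. We call a distribution plausible if the blocks pass a list of tests under it, and we find one point that is close to the Fr\'echet means of all plausible distributions. The Euclidean arguments use the linearity of $x\mapsto|x-y|^2-|x|^2$. Here only convexity is available, and it controls the block losses from one side only. For the global term we select blocks sequentially (Section~\ref{sec:emp}). This uses the follow-the-leader argument of online learning \cite{CL} and a form of the dimension-free Helly theorem of \cite{ABMT}. For the directional term we replace arbitrary points by one-sided proxies that depend on few blocks, as in sample compression \cite{LW}, and then reweight the blocks (Section~\ref{sec:dir}). The weights are of empirical likelihood type \cite{Owen} and are related to spectral reweighting \cite{HLZ}. The idea of removing a total weight of $t/3$ comes from \cite{LV1}. The main results are in Section~\ref{sec:main}, and all proofs are in the Appendix.

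\section{Assumptions}\label{sec:ass}

Throughout, $(\cM,d)$ is a Polish NPC space and $P$ belongs to $\cP_2(\cM)$, the set of Borel probability measures with a finite second moment. We assume nothing else. We write $\Ball(x,r)$ for the closed ball, $[k]=\{1,\dots,k\}$, and $Qf=\int f\,\mathrm dQ$.

For $u>0$, call a function $f$ \emph{$u$-convex} if, along every geodesic $\gamma:[0,1]\to\cM$,
\[
f(\gamma_s)\le(1-s)f(\gamma_0)+sf(\gamma_1)-us(1-s)\,d(\gamma_0,\gamma_1)^2 .
\]
We use the following standard facts, for which see \cite{Sturm}.
\begin{itemize}
\item \emph{CN inequality.} Each function $d(\cdot,y)^2$ is $1$-convex.
\item \emph{Variance inequality.} A continuous $u$-convex function $f$ on a nonempty closed convex set has a unique minimizer $z$, and $f\ge f(z)+u\,d(\cdot,z)^2$ on that set.
\item \emph{Quadruple inequality.} $|d(a,y)^2-d(b,y)^2-d(a,z)^2+d(b,z)^2|\le2\,d(a,b)\,d(y,z)$.
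\item \emph{Contraction.} The map $P\mapsto x_P$ is $1$-Lipschitz for the Wasserstein distance $W_1$.
\end{itemize}

\begin{definition}
The \emph{directional variance} of $P$ at radius $R$ is
\[
\lambda_P(R)=\sup\Big\{\frac{\Var_P\big(d(a,X)^2-d(b,X)^2\big)}{4\,d(a,b)^2}:\ a\ne b\in\Ball(x_P,R)\Big\},\qquad \sup\emptyset=0 .
\]
\end{definition}

The quadruple inequality with $z=x_P$ gives $\lambda_P(R)\le\sigma_P^2$ for all $R$.

\begin{example}
In a Hilbert space, $d(a,X)^2-d(b,X)^2$ differs from $2\langle b-a,X\rangle$ by a constant. Hence $\lambda_P(R)=\|\Sigma\|$ for all $R>0$, while $\sigma_P^2=\tr\Sigma$. On a Hadamard manifold the gradient of $d(\cdot,X)^2$ at $p$ is $-2\log_pX$. As $R\to0$, therefore, $\lambda_P(R)$ tends to the largest eigenvalue of the covariance of $\log_{x_P}X$.
\end{example}

\begin{example}
Let $\cM$ be a product of NPC spaces, and let $X$ have independent coordinates with variances $\sigma_i^2$. Then $\sigma_P^2=\sum_i\sigma_i^2$, whereas $\lambda_P(R)\le\max_i\sigma_i^2$.
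\end{example}

We now fix the parameters of the construction. Let $\eps\in(0,1/20]$ and $N=\lceil4/\eps^2\rceil+1$. Choose $\kappa>0$ with
\begin{equation}\label{kappa}
\kappa\le\frac{\eps^4}{2N^2},\qquad \frac{2\kappa+(1+\sqrt{170\kappa})^2}{1-3\kappa}<(1+\eps)^2 .
\end{equation}
Let $w$ be a large integer. It is chosen last, and depends only on $\eps$ and $\kappa$. Given $\Delta\in(0,1/2]$, put $k=\lceil t/\kappa\rceil$ and $m=\lfloor n/k\rfloor$, and suppose that $m\ge4/\eps^2$. We split the first $km$ observations into $k$ blocks of size $m$ and discard the rest. Finally, set
\[
R_P=\frac{2w\sigma_P}{\sqrt m},\qquad v_P=\frac{\lambda_P(R_P)}{m},\qquad A_P=\frac{\sigma_P}{\sqrt{km}},\qquad B_P=\sqrt{2\kappa v_P}.
\]
Up to rounding, $A_P$ and $B_P$ are the two terms in \eqref{intro}. Note that $R_P\ge2wB_P$.

\section{Empirical Fr\'echet means of selected blocks}\label{sec:emp}

Let $F_j(x)$ be the average of $d(x,X_i)^2$ over block $j$. For a nonempty $J\subset[k]$, let $F_J$ be the average of the $F_j$ over $j\in J$, and let $Z_J$ be its minimizer. Put
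\[
V_J=F_J(Z_J),\qquad \cE_J(x)=F_J(x)-V_J\ \ge\ d(x,Z_J)^2 .
\]

We first measure how strongly a block pulls a running estimate away from $x_P$. Let $\Lambda=km^2e^{2k}$. For a sequence $y_1,y_2,\dots$ in $\cM$ and $i\ge0$, define
\begin{equation}\label{Phi}
\Phi_i=\max_{x\in\Ball(x_P,R_P)}\Big\{\sum_{l\le i}\big(d(x_P,y_l)^2-d(x,y_l)^2\big)-\Lambda\,d(x_P,x)^2\Big\},
\end{equation}
and let $z_i$ be the maximizer. With the convention $0/0=0$, put
\[
M_i=\max_{l\le i}\sqrt{(1+\Lambda)\Phi_l},\qquad
\xi_i=\frac{\Lambda\big(d(x_P,y_i)^2-d(z_{i-1},y_i)^2\big)}{2M_{i-1}} .
\]
The variance inequality gives $M_i\ge\Lambda\,d(x_P,z_i)$. For $I\subset[k]$ and $j\in[k]$, run this recursion on the blocks in $I\cap[j-1]$, in their natural order, followed by block $j$. Let $\Gamma_j(I)\ge0$ be the largest sum of consecutive $\xi_i$ within block $j$, the empty sum included. Our first two tests of $P$ are as follows.

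\begin{itemize}
\item[(P1)] We have $\sum_j\min\{F_j(x_P),N\sigma_P^2/\eps\}\le(1+\eps)k\sigma_P^2$. For each $\alpha\in(0,1]$, fewer than $\alpha k$ blocks have $F_j(x_P)>e^{4/\alpha}\sigma_P^2$.
\item[(P2)] For each $\alpha\in(0,1]$ and $I\subset[k]$, fewer than $\alpha k$ blocks have $\Gamma_j(I)>2e^{2/\alpha}m\sqrt{v_P}$.
\end{itemize}

The results of this section are deterministic. They concern one fixed sample and any distributions that pass the tests on it.

\begin{proposition}\label{select}
Let $P_1,\dots,P_r$ satisfy (P1) and (P2), let $J_0\subset[k]$, and let $\alpha\in(0,1]$. There is $J_1\subset J_0$ with $|J_1|>|J_0|-r\alpha k$ such that every nonempty initial segment $J$ of $J_1$ satisfies
\[
(1-\eps)\,\cE_J(x_{P_l})^{1/2}\le\sqrt{\frac{V_J}{m|J|}}+4e^{2/\alpha}\sqrt{v_{P_l}},\qquad l=1,\dots,r .
\]
\end{proposition}

The first term on the right depends only on the data. It can therefore be bounded using any distribution that passes the tests.

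\begin{proposition}\label{coarse}
There are constants $C_0$ and $C_\alpha$, $0<\alpha\le1$, depending only on $\kappa$ and $\alpha$, such that the following holds whenever $P_0,P,P'$ satisfy (P1) and (P2).
\begin{itemize}
\item[(a)] If $|J_0|\ge\alpha k$ and $s$ is an integer with $1\le s\le\lceil\alpha k/2\rceil$, there is $J\subset J_0$ with $|J|=s$ such that $\cE_J(x_P)^{1/2}\le C_\alpha(A_{P_0}\sqrt{k/s}+B_P)$, and likewise for $P'$.
\item[(b)] $d(x_P,x_{P'})\le C_0(A_{P_0}+B_P+B_{P'})$.
\item[(c)] For each $x\in\cM$, fewer than $\alpha k$ blocks have $F_j(x_P)-F_j(x)>C_\alpha(A_{P_0}+B_P)^2$.
\end{itemize}
\end{proposition}

\begin{theorem}\label{global}
Suppose that the $km$ observations are not all equal. There is a point $x_A$ such that every $P$ satisfying (P1) and (P2) has
\[
d(x_A,x_P)\le(1+7\eps)A_P+C'B_P,
\]
where $C'$ depends only on $\eps$ and $\kappa$.
\end{theorem}

\section{Consideration of the directional term}\label{sec:dir}

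Put $\eta=\exp(-w^{12})$, and call $P$ \emph{directional} if $0<A_P\le\eta B_P$. Since $B_P^2\le2\kappa kA_P^2$, such a distribution can exist only if $k\ge\eta^{-2}$. We assume this inequality throughout the section.

\subsection{A reweighting inequality}

The constant $\sqrt2$ comes from the following inequality, which involves no geometry. The weights do not depend on $v$, and this is why the variance need not be known. Only a one-sided comparison between $a$ and $b$ is required, and this is what convexity will provide.

\begin{proposition}\label{core}
Let $0<\kappa\le1/20$, and let $\mathsf P,\mathsf Q$ be probability measures with $\KL(\mathsf Q\|\mathsf P)\le\kappa$. Let $z\ge0$ be a measurable function and $g>0$ a number such that $\mathrm d\mathsf Q^*=(1+gz)^{-1}\mathrm d\mathsf Q$ satisfies $\mathsf Q^*(gz)=\kappa/3$. Suppose that measurable functions $a,b$ and numbers $v>0$, $\delta\ge0$, $\beta\in\R$ satisfy
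\[
\mathsf Pa=0,\qquad \mathsf Pa^2\le v,\qquad \mathsf Pz\le v,\qquad
\mathsf Q^*b\ge0,\qquad \mathsf Q^*(b-\beta)^2\le\mathsf Q^*z,
\]
and that $a\ge b+\delta$ holds $\mathsf Q$-almost surely. Then $\delta^2\le2\kappa v/(1-3\kappa)$.
\end{proposition}

\subsection{Proxies that depend on few blocks}

Let $\nu=\lfloor k/w^{15}\rfloor$. For $x\in\cM$, define
\begin{gather*}
\tilde F_j(x)=\min_p\{F_j(p)+\nu\,d(p,x)^2\},\qquad \pi x=\argmin_p\{F(p)+\nu\,d(p,x)^2\},\\
e_j(x)=F_j(\pi x)+\nu\,d(\pi x,x)^2-\tilde F_j(x)\ \ge0 .
\end{gather*}
The function $\tilde F_j$ depends only on the data, while $\pi$ and $e_j$ depend on $P$. The point $\pi x$ is the Fr\'echet mean of $(P+\nu\delta_x)/(1+\nu)$. Hence $\pi$ is $1$-Lipschitz and fixes $x_P$. For $z\in\cM$, $D\in(0,\infty]$ and $I\subset[k]$, let
\[
Y(z,D,I)=\argmin_{p\in\Ball(z,D)}\Big\{\nu\,d(p,z)^2+\sum_{j\in I}F_j(p)\Big\}.
\]

\begin{proposition}\label{proxy}
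\begin{itemize}
\item[(a)] If block $j$ is drawn from $P$, then $\E\,e_j(x)\le4\sigma_P^2/(m\nu)$ for each fixed $x$.
\item[(b)] For any sample, any $x\in\Ball(z,D)$ and any $h>0$, there is $I\subset[k]$ with $|I|\le\nu\,d(z,x)^2/h$ such that $y=Y(z,D,I)$ satisfies $d(y,x)\le d(z,x)$ and
\[
\tilde F_j(y)\le F_j(x)+h\qquad\text{for all }j\notin I .
\]
\end{itemize}
\end{proposition}

Let $\rho$ be an integer power of $2$. A \emph{pair at scale $\rho$} is $(c,y)$, where
\[
c=Y(Z_{I_0},\infty,I_1),\quad y=Y(c,\rho/w,I_2),\qquad |I_0|=\nu,\quad |I_1|\le2w^3\nu,\quad |I_2|\le\nu .
\]
Pairs are labelled by their index sets and do not depend on $P$. A \emph{$P$-pair} is either a pair, or $(x_P,Y(x_P,\rho/w,I_2))$ with $|I_2|\le\nu$. Its \emph{support} is the union of its index sets. For a $P$-pair $(c,y)$, set
\[
a_j^P(c)=\frac{(F_j-F)(x_P)-(F_j-F)(\pi c)}{2\,d(x_P,\pi c)},\qquad
u_j^P(c,y)=\frac{(F_j-F)(\pi y)-(F_j-F)(\pi c)}{2\rho/w}.
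\]
By the \emph{model law} of such a statistic we mean its law when the points are held fixed and block $j$ is drawn from $P$. If $\rho\le B_P$ and $d(c,x_P)\le w\rho$, then $\pi c$ and $\pi y$ lie in $\Ball(x_P,R_P)$. Both statistics then have model mean zero and model variance at most $v_P$.

The remaining tests apply only to directional $P$, at every scale $\rho\in[B_P/w,B_P]$. Put $L=w^{10}$. Partition $\R^3$ into \emph{cells}: the cubes of side $1/w$ that tile $[-w,w)^3$, and the complement of $[-w,w)^3$.

\begin{itemize}
\item[(P3)] For each $P$-pair $(c,y)$, at most $k/w^{11}$ blocks are \emph{exceptional}, meaning that they lie in its support or have $e_j(c)+e_j(y)>\rho^2/w^2$.
\item[(P4)] For any $P$-pairs $(c_0,y_0),\dots,(c_L,y_L)$, let
\[
T_j=\rho^{-1}\big(a_j^P(c_0),\,u_j^P(c_0,y_0),\,\zeta_j\big),\qquad \zeta_j=\Big(\frac1L\sum_{i=1}^Lu_j^P(c_i,y_i)^2\Big)^{1/2}.
\]
The empirical law of the cell of $T_j$, over the blocks outside all the supports, has Kullback--Leibler divergence at most $\kappa+4/w$ from its model law.
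\end{itemize}

\begin{definition}
A distribution $P\in\cP_2(\cM)$ is \emph{plausible} if it satisfies (P1) and (P2) and, in case it is directional, also (P3) and (P4). We write $\cS$ for the set of plausible distributions and $\cS_{\rm dir}$ for the set of directional ones among them.
\end{definition}

\begin{theorem}\label{dir}
\begin{itemize}
\item[(a)] There are $K$ and $w_0$ such that the following holds for $w\ge w_0$. If $P\in\cS_{\rm dir}$, $P'\in\cS$ and $B_{P'}\le B_P/K$, then $d(x_P,x_{P'})\le0.8B_P$.
\item[(b)] For every $K'\ge4$ there is $w_1$ such that the following holds for $w\ge w_1$. Let $\rho$ be a power of $2$, and let $P_1\in\cS_{\rm dir}$ have $\rho\le B_{P_1}\le4\rho$. Then there is a point $c$ with
\[
d(c,x_P)\le(1+\eps)B_P\qquad\text{for all }P\in\cS_{\rm dir}\text{ with }\rho\le B_P\le K'\rho .
\]
\end{itemize}
The constants $K$ and $w_0$ depend only on $(\eps,\kappa)$, and $w_1$ depends only on $(\eps,\kappa,K')$.
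\end{theorem}

\section{The estimator and its concentration}\label{sec:main}

\subsection{Upper bounds}

For a constant $C''$, put $r_P=(1+\eps)B_P$ if $P$ is directional, and $r_P=(1+7\eps)A_P+C''B_P$ otherwise.

\begin{proposition}\label{common}
There are $w$ and $C''$, depending only on $\eps$ and $\kappa$, with the following properties.
\begin{itemize}
\item[(a)] If the sample is drawn from $P$, then $P\in\cS$ with probability at least $1-\Delta$.
\item[(b)] For every sample, the balls $\Ball(x_P,r_P)$, $P\in\cS$, have a common point. If the observations are all equal, $X_1$ is such a point. Otherwise $\inf_{P\in\cS}r_P>0$.
\end{itemize}
\end{proposition}

\begin{definition}\label{est}
Fix a dense sequence $p_1,p_2,\dots$ in $\cM$. The estimator $\hat x$ is the first point of the list $X_1,p_1,p_2,\dots$ that lies in $\Ball(x_P,(1+\eps)r_P)$ for every $P\in\cS$.
\end{definition}

\begin{theorem}\label{main}
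For every $\eps>0$ there is $C=C(\eps)$ with the following property. Let $\cM$ be a Polish NPC space, $\Delta\in(0,1/2]$, $t=\log(1/\Delta)$ and $n\ge Ct$. There is a universally measurable estimator $\hat x:\cM^n\to\cM$ such that, for every $P\in\cP_2(\cM)$, with probability at least $1-\Delta$,
\[
d(\hat x,x_P)\le(1+\eps)\max\Big\{\frac{\sigma_P}{\sqrt n},\sqrt{\frac{2\lambda t}{n}}\Big\}
+C\min\Big\{\frac{\sigma_P}{\sqrt n},\sqrt{\frac{2\lambda t}{n}}\Big\},
\]
where $\lambda=\lambda_P\big(C\sigma_P\sqrt{t/n}\,\big)$.
\end{theorem}

Since $\lambda\le\sigma_P^2$, we obtain the sharp form of the radius in Corollaries 1 and 2 of \cite{YP}, without their entropy conditions.

\begin{corollary}\label{cor}
For every $\eps>0$ there is $C$ such that, in any Polish NPC space and for $C\le\log(1/\Delta)\le n/C$, some estimator satisfies
\[
\mathbb P\Big(d(\hat x,x_P)\le(\sqrt2+\eps)\,\sigma_P\sqrt{\frac{\log(1/\Delta)}{n}}\Big)\ge1-\Delta\qquad\text{for all }P\in\cP_2(\cM).
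\]
\end{corollary}

\subsection{Optimality of the constants}

The matching lower bounds follow from classical arguments.

\begin{theorem}\label{lower}
For every $\eps\in(0,1)$ there is $C$ such that the following holds for every estimator $\hat x$.
\begin{itemize}
\item[(a)] Let $\cM$ be any NPC space with more than one point, and let $C\le t\le n/C$. There is a two-point distribution $P$, with $\lambda_P(R)=\sigma_P^2$ for all $R>0$, under which $d(\hat x,x_P)>(1-\eps)\sigma_P\sqrt{2t/n}$ with probability greater than $\Delta$.
\item[(b)] Let $\cM=\R^D$ with $D\ge C$. There is $P=N(\theta,I_D)$ under which $d(\hat x,x_P)>(1-\eps)\sigma_P/\sqrt n$ with probability greater than $1/2$.
\end{itemize}
\end{theorem}

By Corollary~\ref{cor} and part (a), the best radius in terms of $\sigma_P$ is the same, to first order, in every non-trivial NPC space as on the real line.

\section{Concluding remarks}

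We have shown that negative curvature, branching and infinite dimension cost nothing in the leading constant, provided that one of the two terms in \eqref{intro} dominates. The natural complete statement would be the radius $(1+\eps)(\sigma_P+\sqrt{2\lambda t})/\sqrt n$ in all NPC spaces, including the case where $\sigma_P^2/\lambda$ is comparable to $t$. We have not been able to prove or disprove it. In that case the cost of the union bound over proxies is no longer negligible against $t$.

There are further limitations. The constant $C(\eps)$ comes from a compactness argument and is not explicit. We have no algorithm for computing $\hat x$. Finally, we treat only the squared distance, and not the other powers of the distance considered in \cite{YP}.

\appendix
\section{Proofs}

\subsection{Proofs of the results in Section~\ref{sec:emp}}

\begin{proof}[Proof of Proposition~\ref{select}]
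Go through $J_0$ in increasing order. Accept block $j$ if $\Gamma_j(I)\le2e^{2/\alpha}m\sqrt{v_{P_l}}$ under every $P_l$, where $I$ is the set of blocks accepted so far. Let $J_1$ be the final accepted set. Since $\Gamma_j(I)$ depends on $I$ only through $I\cap[j-1]$, (P2) with $I=J_1$ shows that fewer than $r\alpha k$ blocks are rejected.

Fix $P=P_l$ and an initial segment $J$ of $J_1$. Run \eqref{Phi} on its $p=m|J|$ observations. Every sum of consecutive $\xi_i$ is at most $\Gamma:=2e^{2/\alpha}p\sqrt{v_P}$. The variance and triangle inequalities give
\begin{align*}
\Phi_i&\le\Phi_{i-1}+\sup_x\big\{d(x_P,y_i)^2-d(x,y_i)^2-\Lambda\,d(x,z_{i-1})^2\big\}\\
&\le\Phi_{i-1}+d(x_P,y_i)^2-\frac{\Lambda}{1+\Lambda}\,d(z_{i-1},y_i)^2 .
\end{align*}
That is, $(1+\Lambda)(\Phi_i-\Phi_{i-1})\le d(x_P,y_i)^2+2M_{i-1}\xi_i$. The sequence $M_i$ is nondecreasing, so summation by parts gives $\sum_{i\le s}M_{i-1}\xi_i\le M_p\Gamma$ for every $s\le p$. Hence $M_p^2\le pF_J(x_P)+2M_p\Gamma$. Writing $\cE=\cE_J(x_P)$, we get
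\begin{equation}\label{Mupper}
M_p\le\sqrt{pV_J}+\sqrt{p\,\cE}+2\Gamma .
\end{equation}

For a lower bound, let $x$ be the point at fraction $s=p/(p+\Lambda)$ of the geodesic from $x_P$ to $Z_J$. By (P1) with $\alpha=1/k$, we have $d(x_P,Z_J)\le F_J(x_P)^{1/2}\le e^{2k}\sigma_P$. Thus $d(x_P,x)\le\sigma_P/m\le R_P$. By the CN inequality,
\[
\Phi_p\ge ps\,\cE+\big(ps(1-s)-\Lambda s^2\big)\,d(x_P,Z_J)^2=ps\,\cE .
\]
It follows that $M_p\ge(1-1/m)\,p\sqrt{\cE}$. Combine this with \eqref{Mupper}, and note that $1/m+1/\sqrt p\le2/\sqrt m\le\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coarse}]
Remove from $J_0$ the blocks with $F_j(x_{P_0})>e^{24/\alpha}\sigma_{P_0}^2$. There are fewer than $\alpha k/6$ of them. Apply Proposition~\ref{select} to the remaining blocks, with $P,P'$ and $\alpha/6$. More than $\alpha k/2$ blocks are accepted, and the set $J$ of the first $s$ has $V_J\le e^{24/\alpha}kmA_{P_0}^2$. This proves (a).

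For (b), use (a) with $\alpha=1$ and $s=\lceil k/2\rceil$, and pass through $Z_J$. For (c), suppose that $F_j(x_P)-F_j(x)>h$ on a set $J_0$ of at least $\alpha k$ blocks. Then $\cE_J(x_P)>h$ for all nonempty $J\subset J_0$. Part (a) with $s=\lceil\alpha k/2\rceil$ gives $h<2C_\alpha^2(A_{P_0}+B_P)^2$, and it remains to enlarge $C_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Let $P_1,\dots,P_N$ satisfy (P1) and (P2). Let $J_0$ consist of the blocks with $F_j(x_{P_l})\le N\sigma_{P_l}^2/\eps$ for all $l$. By (P1), $|J_0|\ge(1-2\eps)k$. Proposition~\ref{select} with $\alpha=\eps/N$ gives $J\subset J_0$ with $|J|\ge(1-3\eps)k$. By (P1) again, $V_J\le(1+\eps)k\sigma_{P_l}^2/|J|$ for each $l$. Hence $Z_J$ lies in each of the balls $\Ball(x_{P_l},s_{P_l})$, where
\[
s_P=\frac{\sqrt{1+\eps}}{(1-\eps)(1-3\eps)}\,A_P+\frac{4e^{2N/\eps}}{(1-\eps)\sqrt{2\kappa}}\,B_P .
\]
So any $N$ of these balls intersect. By (P1) with $\alpha=1/k$, every observation is within $\sqrt m\,e^{2k}\sigma_P$ of $x_P$. Since the observations are not all equal,
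\begin{equation}\label{positive}
\inf\{A_P:\ P\text{ satisfies (P1)}\}>0 .
\end{equation}
In particular, $s_*=\inf_Ps_P>0$.

Start with one ball of radius at most $2s_*$, and call its centre $o$. Having chosen $i\le N$ balls, let $o_i$ be the point of their intersection nearest to $o$. If some ball is at distance more than $\eps s_*$ from $o_i$, choose it next. For $i<N$, the variance inequality then gives $d(o,o_{i+1})^2>d(o,o_i)^2+\eps^2s_*^2$. If $N$ balls were chosen, we would have $4s_*^2\ge d(o,o_N)^2>(N-1)\eps^2s_*^2$, which is false. Thus some $o_i$ is within $\eps s_*$ of every ball. Taking $x_A=o_i$ gives $d(x_A,x_P)\le(1+\eps)s_P\le(1+7\eps)A_P+C'B_P$.
\end{proof}

\subsection{Proofs of the propositions in Section~\ref{sec:dir}}

Put $U(\ell)=e^\ell-1-\ell$, and for $r>0$ put
\[
H(r)=2r\int_0^1\frac{s\,\mathrm ds}{1-s+sr}=\frac{2r\,U(\log r)}{(r-1)^2},\qquad H(1)=1 .
\]

\begin{lemma}\label{calc}
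For every $r>0$ there are $\alpha,c\in[0,1)$ and $E\ge0$ such that $U((\alpha\ell-E)_+)\le c\,U(\ell)$ for all $\ell\in\R$, and
\begin{equation}\label{calc1}
1+\tfrac13\big(E+(1-\alpha)\log r\big)\le(1-c)H(r).
\end{equation}
\end{lemma}

\begin{proof}
For $r\le1$ take $\alpha=c=E=0$. With $x=1-r$,
\[
H(r)=1-\sum_{i\ge1}\frac{2x^i}{(i+1)(i+2)},\qquad 1+\tfrac13\log r=1-\sum_{i\ge1}\frac{x^i}{3i}.
\]
Now \eqref{calc1} follows from $(i+1)(i+2)-6i=(i-1)(i-2)\ge0$.

For $r>1$ put $y_0=(r-1)^2/(6r)$, $\ell_0=\log r$ and $\ell_1=\log(1+y_0)$, so that $0<\ell_1<\ell_0$. The function $W=U/U'=1-\ell/(e^\ell-1)$ is increasing and strictly concave on $[0,\infty)$, with $W(0)=0$. Set
\[
c=U(\ell_1)/U(\ell_0),\qquad \alpha=W(\ell_1)/W(\ell_0)\in(\ell_1/\ell_0,1),\qquad E=\alpha\ell_0-\ell_1>0 .
\]
On $[E/\alpha,\infty)$, the function $G(\ell)=cU(\ell)-U(\alpha\ell-E)$ has $G(E/\alpha)>0$ and $G(\ell_0)=G'(\ell_0)=0$. Its second derivative $ce^\ell-\alpha^2e^{\alpha\ell-E}$ changes sign at most once, from negative to positive. If $G$ were concave on $[E/\alpha,\ell_0]$, it would be nonpositive there. So $\ell_0$ lies in the convex part, on which $G\ge0$. On the concave part $G\ge0$ too, because this holds at both endpoints.

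With these choices $H(r)=U(\ell_0)/(3y_0)$, and \eqref{calc1} reads $(1+y_0)(\ell_0-\ell_1)\le r-1-4y_0$. Writing $x=1/r$ and $q(x)=1+4x+x^2$, this becomes
\[
\frac{2(1-x)(1+2x)}{q(x)}+\log\frac{q(x)}6\ge0 .
\]
The left side vanishes at $x=1$, and its derivative $2(x-1)^3/q(x)^2$ is negative on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
Put $y=gz$, $v^*=\mathsf Q^*z=\kappa/(3g)$ and $r=v/v^*$. The total mass of $\mathsf Q^*$ is $\mu=1-\kappa/3$. Let $\bar{\mathsf Q}=\mathsf Q^*/\mu$. We bound $\KL(\bar{\mathsf Q}\|\mathsf P)$ from both sides.

\emph{Upper bound.} Let $e^\ell$ be the density with respect to $\mathsf Q^*$ of the absolutely continuous part of $\mathsf P$, and let $p_0$ be the mass of the singular part. With $h(y)=(1+y)\log(1+y)-y$,
\[
\KL(\mathsf Q\|\mathsf P)=p_0+\mathsf Q^*\big[U(\ell)+h(y)-y\ell\big].
\]
Take $\alpha,c,E$ from Lemma~\ref{calc}. Young's inequality gives
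\[
y(\alpha\ell-E)\le h(y)+U((\alpha\ell-E)_+)\le h(y)+cU(\ell).
\]
Since also $\ell\le\log r-1+e^\ell/r$, we get
\[
U(\ell)+h(y)-y\ell\ \ge\ (1-c)U(\ell)-Ey-(1-\alpha)\,y\,\big(\log r-1+e^\ell/r\big).
\]
Integrate, using $\mathsf Q^*y=\kappa/3$ and $\mathsf Q^*(ye^\ell)\le\mathsf Py\le r\kappa/3$. By \eqref{calc1}, $p_0+\mathsf Q^*U(\ell)\le\kappa H(r)$. The left side equals $\mu\KL(\bar{\mathsf Q}\|\mathsf P)+(\mu\log\mu+1-\mu)$, and the last bracket is nonnegative. Therefore
\begin{equation}\label{KLup}
\KL(\bar{\mathsf Q}\|\mathsf P)\le\kappa H(r)/\mu .
\end{equation}

\emph{Lower bound.} Let $b'=b-\bar{\mathsf Q}b+\delta$. Then $b'\le a$ almost surely under $\bar{\mathsf Q}$, and $b'$ has mean $\delta$ and variance at most $v^*/\mu$. If $\bar{\mathsf Q}a=\delta$, put $a'=a$. Otherwise put $a'=\min\{a,\tau\}$, with $\tau$ chosen so that $\bar{\mathsf Q}a'=\delta$. In the first case $a'=b'$, and in the second $(a'-\tau)^2\le(b'-\tau)^2$. In both cases
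\[
\bar{\mathsf Q}a'=\delta,\qquad\Var_{\bar{\mathsf Q}}a'\le v^*/\mu,\qquad\mathsf Pa'\le0,\qquad\Var_{\mathsf P}a'\le v .
\]
We now follow the argument of \cite{NS}. Let $p,q$ be densities of $\mathsf P,\bar{\mathsf Q}$ with respect to a common measure, and put $p_s=(1-s)q+sp$ and $I(s)=\int(p-q)^2/p_s$. Direct integration gives $\KL(\bar{\mathsf Q}\|\mathsf P)=\int_0^1sI(s)\,\mathrm ds$. With $\delta'=\delta-\mathsf Pa'\ge\delta$, the Cauchy--Schwarz inequality gives
\[
\delta'^2\le I(s)\Var_{p_s}a'\le I(s)\big((1-s)v^*/\mu+sv+s\delta'^2\big).
\]
Hence, with $x=\delta^2/v$,
\[
I(s)\ge\frac{\delta^2}{((1-s)v^*+sv)(1/\mu+x)},\qquad
\KL(\bar{\mathsf Q}\|\mathsf P)\ge\frac{xH(r)}{2(1/\mu+x)} .
\]
Comparison with \eqref{KLup} yields $x\le2\kappa/(\mu(\mu-2\kappa))\le2\kappa/(1-3\kappa)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proxy}]
(a) This is a stability argument based on the quadruple inequality, in the spirit of \cite{Escande}. Let $X_1,\dots,X_m$ be the block. For $0\le i\le m$, let $\phi_i$ be the minimum, and $p_i$ the minimizer, of
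\[
p\mapsto\sum_{l\le i}d(p,X_l)^2+(m-i)F(p)+m\nu\,d(p,x)^2 .
\]
Then $m\,\E e_j(x)=\phi_0-\E\phi_m$. By the quadruple inequality, $d(\cdot,X_i)^2-F$ is Lipschitz with constant $2\ell_i$, where $\ell_i=d(X_i,x_P)+\sigma_P$. The variance inequality therefore gives
\[
\phi_i\ge\phi_{i-1}+d(p_{i-1},X_i)^2-F(p_{i-1})-\ell_i^2/(m\nu).
\]
The point $p_{i-1}$ is independent of $X_i$, and $\E\ell_i^2\le4\sigma_P^2$. Take expectations and sum over $i$.

(b) Let $\phi(I)$ be the minimum over $\Ball(z,D)$ of $\nu\,d(\cdot,z)^2+\sum_{j\in I}(F_j-F_j(x))$. It is attained at $y=Y(z,D,I)$. By the variance inequality,
\[
\phi(I)+\nu\,d(y,x)^2\le\nu\,d(z,x)^2,\qquad \phi(I\cup\{j\})\ge\phi(I)+\tilde F_j(y)-F_j(x)\quad(j\notin I).
\]
Choose $I$ to maximize $\phi(I)-h|I|$. Since $\phi(\emptyset)=0$, we have $\phi(I)\ge h|I|$. The first inequality then bounds $|I|$ and $d(y,x)$, and the second bounds $\tilde F_j(y)$.
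\end{proof}

\subsection{Proof of Theorem~\ref{dir}}

We prove both parts by contradiction, along a sequence of counterexamples in which $\eps$ and $\kappa$ are fixed and $w\to\infty$. The space, the sample, $n$, $\Delta$ and the distributions may all vary. We pass to subsequences freely, and we rescale the metric by a power of $2$ so that $\rho=1$. In both parts $B_P$ stays in a bounded subset of $[1,\infty)$, so we may assume that $v_P\to v$, where $2\kappa v\ge1$. Since $k\ge\eta^{-2}$, the integer $\nu$ grows faster than any power of $w$.

Let $Q$ be the uniform distribution on $[k]$. A quantity indexed by $j$ is a random variable under $Q$, and there is no other randomness. The symbols $O_Q$ and $o_Q$ refer to tightness and to convergence in probability under $Q$.

\begin{lemma}\label{limit}
Let $T_j$ be as in (P4), with $d(c_i,x_P)\le w$ for all $i$. Then $T_j=O_Q(1)$. Every weak limit $\mathsf Q$ of its law under $Q$ satisfies $\KL(\mathsf Q\|\mathsf P)\le\kappa$ for some law $\mathsf P$ on $\R^3$, under which the first two coordinates have mean zero and all three have second moment at most $v$.
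\end{lemma}

\begin{proof}
The coordinates have model second moments at most $v_P$. Along a subsequence, the model laws thus converge to a law $\mathsf P$ as described. The supports have total $Q$-mass $o(1)$. Replacing $T_j$ by a fixed point of its cell affects neither tightness nor weak limits. Tightness under $Q$ follows from (P4) and the inequality $Q'(E)\log(1/P'(E))\le\KL(Q'\|P')+\log2$, valid for any laws $P',Q'$ and any event $E$. Finally, $\KL$ is jointly lower semicontinuous for weak convergence.
\end{proof}

When only one pair is involved, we apply the lemma with all $L+1$ pairs equal. We always use Proposition~\ref{proxy}(b) with $h=w^{-2}$. If $y$ is the resulting proxy for $x$, and is one of the two points of a $P$-pair, then
\begin{equation}\label{dom}
F_j(\pi y)+\nu\,d(\pi y,y)^2\le F_j(x)+2w^{-2}\qquad\text{for all non-exceptional }j .
\end{equation}

\begin{proof}[Proof of part (a)]
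Suppose that $1\le B_P<2$, $B_{P'}\to0$ and $\delta=d(x_P,x_{P'})>0.8B_P$. Let $\gamma$ be the unit-speed geodesic from $x_P$ to $x_{P'}$. Put $f_j=F_j\circ\gamma$ and $s=A_P+B_{P'}$, so that $s>0$ and $s\to0$. Proposition~\ref{coarse}(c), applied to $P'$ with $P_0=P$, gives $f_j(\delta)-f_j(\delta-s)\le O_Q(s^2)$. The function $\tau\mapsto f_j(\tau)-\tau^2$ is convex. Comparing its slopes on $[0,1/w]$ and $[\delta-s,\delta]$, we get
\[
\tfrac w2\big(f_j(1/w)-f_j(0)\big)\le-\delta+o_Q(1).
\]
Let $y=Y(x_P,1/w,I_2)$ be the proxy for $\gamma(1/w)$. It has $|I_2|\le\nu$. By \eqref{dom}, (P3) and $F(\pi y)\ge F(x_P)$,
\[
u_j^P(x_P,y)\le-0.8B_P+o_Q(1).
\]
In Lemma~\ref{limit}, the event that the second coordinate is at most $-0.8\sqrt{2\kappa v}$ thus has $\mathsf Q$-probability one. By Cantelli's inequality, its $\mathsf P$-probability is at most $1/(1+1.28\kappa)$. Hence $\kappa\ge\log(1+1.28\kappa)$, which is false for $0<\kappa\le1/20$.
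\end{proof}

\begin{proof}[Proof of part (b)]
Steps 1 and 2 construct $c$, for large $w$, from the sample and $P_1$ alone. We use Proposition~\ref{coarse} with $P_0=P_1$ throughout. Note that $A_{P_1}\sqrt{k/\nu}\to0$.

\emph{Step 1: the weights.} Call a pair $(c,y)$ \emph{near} if $d(c,x_{P_1})\le w/2$. Near pairs exist, by Proposition~\ref{coarse}(a) with $s=\nu$. For a near pair, let $\bar u_j(c,y)$ be $u_j^{P_1}(c,y)$ clipped to $[-w^2,w^2]$. Let $\mathcal Z\subset\R^k$ be the convex hull of the finitely many vectors $(1+\bar u_j(c,y)^2)_{j\in[k]}$.

For $g>0$, the strictly concave function $z\mapsto Q\log(1+gz)$ has a unique maximizer on $\mathcal Z$, which depends continuously on $g$. At this maximizer, $Q[gz/(1+gz)]$ tends to $0$ as $g\to0$ and to $1$ as $g\to\infty$. Fix $g$ at which it equals $\kappa/3$, let $z$ be the maximizer, and put $\mathrm dQ^*=(1+gz)^{-1}\mathrm dQ$. The first-order condition gives
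\begin{equation}\label{foc}
Q^*\bar u(c,y)^2\le Q^*z=\kappa/(3g)\qquad\text{for every near pair }(c,y).
\end{equation}

\emph{Step 2: the point $c$.} Let $\psi$ denote clipping to $[-w,w]$, and put
\[
G_j(x)=F_j(x)-F_j(x_{P_1}),\qquad\Psi(x)=Q^*\psi(G(x)).
\]
By Proposition~\ref{coarse}(c), for any choice of points $x$ along the sequence,
\begin{equation}\label{Glow}
G_j(x)\ge-O_Q(1).
\end{equation}
Since $\Psi(x_{P_1})=0$, there is $x_0$ with $\Psi(x_0)\le\min\{0,\inf\Psi+w^{-2}\}$. The set $J_0=\{j:G_j(x_0)<w\}$ carries at least half of the mass of $Q^*$, so $|J_0|\ge k/3$. Proposition~\ref{coarse}(a) gives $I_0\subset J_0$ with $|I_0|=\nu$ and $\cE_{I_0}(x_{P_1})=O(1)$. Then $d(Z_{I_0},x_{P_1})=O(1)$ and
\[
d(Z_{I_0},x_0)^2\le\cE_{I_0}(x_0)\le w+O(1)\le2w .
\]
Let $c=Y(Z_{I_0},\infty,I_1)$ be the proxy for $x_0$. It has $|I_1|\le2w^3\nu$ and $d(c,x_{P_1})=O(\sqrt w)$. In particular, every pair with first point $c$ is near.

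Suppose now that some $P\in\cS_{\rm dir}$ has $1\le B_P\le K'$ and $d(c,x_P)>(1+\eps)B_P$. From here on, $F$ and $\pi$ refer to $P$. By Proposition~\ref{coarse}(b), $d(x_P,x_{P_1})=O(1)$. Lemma~\ref{limit} therefore applies to near pairs under both $P$ and $P_1$.

\emph{Step 3: the weights in terms of $P$.} Under either distribution, the statistic $u_j(c,y)$ equals
\[
\tfrac w2\big(\tilde F_j(y)-\tilde F_j(c)+e_j(y)-e_j(c)\big)
\]
up to a term that does not depend on $j$. The function $\tilde F_j$ is the same for both. So each near pair has a constant $\beta(c,y)$ with
\begin{equation}\label{shift}
|u_j^{P_1}(c,y)-u_j^P(c,y)-\beta(c,y)|\le1/w
\end{equation}
whenever $j$ is exceptional for that pair under neither distribution.

We claim that $\max\beta(c,y)^2\le170\kappa v+o(1)$, the maximum being over near pairs. Take a maximizing pair. Both statistics in \eqref{shift} are tight, so we may assume that $\beta(c,y)\to\beta$. By Lemma~\ref{limit}, the limit law of $u_j^{P_1}$ has divergence at most $\kappa$ from each of two laws on $\R$. One has mean $\beta$ and variance at most $v$. The other has mean $0$ and variance at most $16v$, because $B_{P_1}\le4B_P$. Let $p,p_1$ be their densities with respect to a common measure. The bound $\|\sqrt q-\sqrt p\|_2^2\le\KL(q\|p)$ gives $\|\sqrt p-\sqrt{p_1}\|_2^2\le4\kappa$. By the Cauchy--Schwarz inequality,
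\[
\beta^2=\Big(\int(x-\tfrac\beta2)(p-p_1)\Big)^2\le8\kappa\int(x-\tfrac\beta2)^2(p+p_1)\le136\kappa v+4\kappa\beta^2 .
\]
The claim follows, since $\kappa\le1/20$.

Next we apply Maurey's sampling argument \cite{Pisier}. Draw $L$ near pairs independently, with the weights that represent $z$ as a convex combination. Since $\bar u^2\le w^4$, some outcome $(c_i,y_i)$, $1\le i\le L$, satisfies
\[
Q\Big|z-1-\frac1L\sum_{i=1}^L\bar u(c_i,y_i)^2\Big|\le\frac{w^4}{\sqrt L}=\frac1w .
\]
By (P3), \eqref{shift} holds for all these pairs outside a set of $Q$-mass at most $2/w$. With $\zeta_j$ as in (P4) under $P$, it follows that
\begin{equation}\label{zbound}
z_j\le1+\big(\zeta_j+\sqrt{170\kappa v}\big)^2+o_Q(1).
\end{equation}
In particular $z_j=O_Q(1)$. Since also $z_j\ge1$ and $Q[gz/(1+gz)]=\kappa/3$, the number $g$ stays away from $0$ and $\infty$. We may assume that it converges.

\emph{Step 4: the point $c'=\pi c$.} By \eqref{dom} and (P3) for the pair $(c,c)$,
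\begin{equation}\label{nearmin}
\Psi(c')\le\Psi(x_0)+2w^{-2}+2w\cdot w^{-11}\le\inf\Psi+4w^{-2}\le4w^{-2}.
\end{equation}
By \eqref{Glow}, some non-exceptional $j\in J_0$ has $G_j(c')\ge-O(1)$. For this $j$, \eqref{dom} gives $\nu\,d(c,c')^2\le w+O(1)$. Hence $d(c,c')$ tends to zero faster than any power of $1/w$. Put $\delta=d(c',x_P)$, so that
\[
(1+\eps)B_P-o(1)\le\delta=O(\sqrt w).
\]
Write $a_j=a_j^P(c)$ and $\theta=F(c')-F(x_P)\ge\delta^2$. Then $a_j=O_Q(1)$ and
\begin{equation}\label{adef}
F_j(c')-F_j(x_P)=\theta-2\delta a_j .
\end{equation}
Proposition~\ref{coarse}(c), applied to $P$ and to $P_1$, gives $G_j(x_P)=O_Q(1)$. Thus $G_j(c')=\theta+O_Q(\sqrt w)$. If $\theta/w$ stayed away from zero, so would $\Psi(c')/w$, contrary to \eqref{nearmin}. Therefore
\begin{equation}\label{noclip}
G_j(c')=o_Q(w).
\end{equation}

\emph{Step 5: a short move towards $x_P$.} Let $x$ be the point at distance $s=1/w-d(c,c')$ from $c'$ on the geodesic to $x_P$. By the CN inequality, \eqref{adef} and $\theta\ge\delta^2$,
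\[
F_j(x)-F_j(c')\le2s(a_j-\delta)+s^2 .
\]
Since $x\in\Ball(c,1/w)$, it has a proxy $y=Y(c,1/w,I_2)$ with $|I_2|\le\nu$. Put $y'=\pi y$ and
\[
b_j=\tfrac w2\big(G_j(y')-G_j(c')\big),\qquad\hat b_j=\tfrac w2\big(\psi(G_j(y'))-\psi(G_j(c'))\big).
\]
By \eqref{dom} and by \eqref{nearmin}, respectively,
\begin{equation}\label{two}
b_j\le a_j-\delta+o_Q(1),\qquad Q^*\hat b\ge-2/w .
\end{equation}
The first bound, together with \eqref{Glow} and \eqref{noclip}, gives $G_j(y')=o_Q(w)$. Hence $Q(\hat b_j\ne b_j)\to0$.

Write $u_j=u_j^{P_1}(c,y)$, which is tight. The difference $b_j-u_j^P(c,y)$ does not depend on $j$. By \eqref{shift}, there is thus a constant $\beta'$ with $|b_j-u_j-\beta'|\le1/w$ outside a set of $Q$-mass at most $2w^{-11}$. By \eqref{two}, $\beta'$ is bounded from above. Outside that set,
\[
\hat b_j\le\min\{(b_j)_+,w^2\}\le\beta'_++|\bar u_j(c,y)|+1/w ,
\]
while $|\hat b_j|\le w^2$ on it. By \eqref{foc}, the positive part of $\hat b$ is therefore uniformly integrable under $Q^*$. Since $\hat b_j=u_j+\beta'+o_Q(1)$ and $Q^*\hat b\ge-2/w$, the constant $\beta'$ is also bounded from below. By \eqref{two}, $\delta$ is then bounded.

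\emph{Step 6: the limit.} Pass to a subsequence along which $\beta'$, $\beta(c,y)$ and $\delta$ converge, and along which the $Q$-law of $(a_j,u_j^P(c,y),\zeta_j,z_j)$ converges weakly to a law $\mathsf Q$. We keep the same letters for the limits, so $b$ is the second coordinate plus a constant. Weak convergence gives $\mathsf Q^*(gz)=\kappa/3$, and $a\ge b+\delta$ almost surely. Fatou's lemma, with \eqref{foc}, \eqref{two} and the uniform integrability just shown, gives
\[
\mathsf Q^*(b-\beta')^2\le\kappa/(3g)=\mathsf Q^*z,\qquad\mathsf Q^*b\ge0 .
\]
Lemma~\ref{limit} provides a law $\mathsf P$ for the first three coordinates. Extend it to the fourth by the conditional law of $z$ under $\mathsf Q$. By \eqref{zbound}, we may take a version under which $0\le z\le1+(\zeta+\sqrt{170\kappa v})^2$ always holds. The extension does not change the divergence. Since $1\le2\kappa v$,
\[
\mathsf Pz\le v':=\big(2\kappa+(1+\sqrt{170\kappa})^2\big)v .
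\]
Proposition~\ref{core} with $v'$ in place of $v$, together with \eqref{kappa}, gives $\delta<(1+\eps)\sqrt{2\kappa v}$. This contradicts the lower bound on $\delta$ in Step 4.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec:main}}

\begin{proof}[Proof of Proposition~\ref{common}]
(a) We use a simple union bound. If each of at most $k$ events has conditional probability at most $p\le1$ given the preceding ones, then at least $s$ of them occur with probability at most $2^kp^s$. In (P1) and (P2) it suffices to consider $\alpha=s/k$ with $s\in[k]$.

By Hoeffding's inequality, the first part of (P1) fails with probability at most $\exp(-2k\eps^4/N^2)\le\Delta^4$. By Markov's inequality, the second part fails with probability at most $k2^ke^{-4k}\le e^{-k}$.

For (P2), fix $I$. Given the earlier observations, $\xi_i$ has nonpositive mean, because $x_P$ minimizes $F$. Its variance is at most $mv_P$, because $M_{i-1}\ge\Lambda\,d(x_P,z_{i-1})$. Apply Kolmogorov's maximal inequality to the martingale part of the sums within block $j$. Given the earlier blocks, $\Gamma_j(I)>2e^{2/\alpha}m\sqrt{v_P}$ has probability at most $e^{-4/\alpha}$. So (P2) fails with probability at most $k4^ke^{-4k}\le e^{-k}$.

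Now let $P$ be directional and $w$ large. There are at most $w$ scales. Each support has at most $4k/w^{12}$ elements, and there are at most $\exp(k/w^{11})$ $P$-pairs at each scale. Given the blocks in the support of a $P$-pair, the other blocks are independent. By Proposition~\ref{proxy}(a), each of them is exceptional with probability at most
\[
\frac{8\sigma_P^2}{m\nu}\cdot\frac{w^2}{\rho^2}\le16\eta^2w^{19}\le\eta .
\]
Hence (P3) fails with probability at most $w\exp(k/w^{11})\,2^k\eta^{k/(2w^{11})}\le e^{-k}$.

In (P4) there are at most $e^{2k/w}$ tuples at each scale, and the supports of a tuple cover at most $k/w$ blocks. Condition on those blocks. By the method of types \cite[Section 2.1]{DZ}, the empirical law of $k'$ i.i.d.\ letters from an alphabet of size $a$ has divergence greater than $x$ from their common law with probability at most $(k'+1)^ae^{-k'x}$. Since $k\ge\eta^{-2}$, (P4) fails with probability at most
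\[
w\,e^{2k/w}(k+1)^{8w^6+1}\exp\{-k(1-1/w)(\kappa+4/w)\}\le\tfrac12e^{-\kappa k}\le\Delta/2 .
\]
These failure probabilities add up to at most $\Delta$.

(b) Take $K\ge20C_0$ in Theorem~\ref{dir}(a), and put $K'=\max\{4K,40\}$. Take $w$ large enough for part (a) above, for both parts of Theorem~\ref{dir}, and for $40C_0\eta\le1$.

If the observations are all equal, then $\delta_{X_1}$ is plausible, with $A=B=0$. Proposition~\ref{coarse}(b) and Theorem~\ref{dir}(a) show that $X_1$ lies in all the balls, provided that $C''\ge C_0$. Otherwise $\inf_{\cS}r_P>0$ by \eqref{positive}. If $\cS_{\rm dir}$ is empty, take the point $x_A$ of Theorem~\ref{global}. If not, let $B_*=\inf\{B_P:P\in\cS_{\rm dir}\}>0$, and choose $P_1\in\cS_{\rm dir}$ with $B_{P_1}\le2B_*$. Proposition~\ref{coarse}(b) with $P_0=P_1$ gives
\begin{equation}\label{pairwise}
d(x_P,x_{P'})\le B_*/20+C_0(B_P+B_{P'}),\qquad P,P'\in\cS .
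\end{equation}

\emph{Case 1: some $P'\in\cS$ has $B_{P'}\le B_*/K$.} Let $c$ be the point of $\Ball(x_{P'},B_*/5)$ nearest to $x_A$. For $P\in\cS_{\rm dir}$, Theorem~\ref{dir}(a) gives $d(c,x_P)\le0.8B_P+B_*/5\le B_P$. Now let $P\in\cS$ be arbitrary. If $x_P$ lies in this ball, then $d(c,x_P)\le d(x_A,x_P)$ by the variance inequality, and Theorem~\ref{global} applies. If it does not, then \eqref{pairwise} gives
\[
B_*/5<d(x_P,x_{P'})\le B_*/10+C_0B_P .
\]
Thus $B_*<10C_0B_P$ and $d(c,x_P)\le4C_0B_P$.

\emph{Case 2: every $P\in\cS$ has $B_P>B_*/K$.} Let $\rho$ be the power of $2$ with $\rho\le B_*<2\rho$, and take $c$ from Theorem~\ref{dir}(b). It serves all $P\in\cS_{\rm dir}$ with $B_P\le K'\rho$. In particular, $d(c,x_{P_1})\le8\rho$. For $P\in\cS_{\rm dir}$ with $B_P>K'\rho$, Theorem~\ref{dir}(a) with $P'=P_1$ gives $d(c,x_P)\le8\rho+0.8B_P\le B_P$. For arbitrary $P\in\cS$, \eqref{pairwise} gives
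\[
d(c,x_P)\le(9+2C_0)B_*+C_0B_P\le\big((9+2C_0)K+C_0\big)B_P .
\]
In both cases $c$ is a common point when $C''$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
By Proposition~\ref{common}(b), the estimator in Definition~\ref{est} exists for every sample. Equip $\cP_2(\cM)$ with the distance $W_2$, which makes it Polish. Plausibility consists of countably many Borel conditions on the distribution and the sample, and $x_P$ and $r_P$ are Borel functions of $P$. The set of samples on which a given member of the list is rejected is thus a projection of a Borel set. It is analytic, and so $\hat x$ is universally measurable.

By Proposition~\ref{common}(a), $d(\hat x,x_P)\le(1+\eps)r_P$ with probability at least $1-\Delta$. If $P$ is not directional, then $B_P\le A_P/\eta$. In all cases, therefore,
\[
r_P\le(1+7\eps)\max\{A_P,B_P\}+(C''/\eta)\min\{A_P,B_P\}.
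\]
For $n\ge Ct$ with $C$ large, we have $m\ge4/\eps^2$ and $R_P\le C\sigma_P\sqrt{t/n}$. Since $n\le k(m+1)$ and $\kappa k\le t+\kappa$,
\[
A_P\le(1+\eps)\sigma_P/\sqrt n,\qquad B_P\le(1+\eps)\sqrt{2\lambda t/n}.
\]
Running the construction with a small multiple of $\eps$ proves the theorem. The corollary follows from $\lambda\le\sigma_P^2$, because $C(\eps)\le\eps\sqrt t$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(a) Take two points at distance $2\ell>0$, and put $u=(1-\eps/2)\sqrt{2t/n}$. Let $P_\pm$ give them the masses $(1\pm u)/2$ and $(1\mp u)/2$. The two Fr\'echet means lie on the segment between the points, at distance $2u\ell$ from each other. Both variances equal $\ell^2(1-u^2)$, and taking $a,b$ on the segment shows that the directional variances have the same value. The balls of radius $(1-\eps)\sigma_{P_\pm}\sqrt{2t/n}$ about the two means are disjoint. The two error probabilities therefore add up to at least
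\[
\sum\min\{P_+^n,P_-^n\}=(1-u^2)^{n/2}\,\E e^{-|S_n|\operatorname{artanh}u}\ge(1-u^2)^{n/2}e^{-\sqrt n\operatorname{artanh}u},
\]
where $S_n$ is a sum of $n$ independent random signs. The logarithm of the right side is $-(1-\eps/2)^2t\,(1+O(t/n))-O(\sqrt t)$. This exceeds $\log(2\Delta)$ when $C$ is large.

(b) Put the prior $N(0,\tau I_D)$ on $\theta$, apply Anderson's inequality to the posterior, and let $\tau\to\infty$. This gives $\sup_\theta\mathbb P(|\hat x-\theta|>r)\ge\mathbb P(\chi_D^2>nr^2)$. For $nr^2=(1-\eps)^2D$, the right side tends to one as $D\to\infty$.
\end{proof}

\end{document}
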